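\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ol}{\overline}
\newcommand{\bcube}{{\ol{\square}}}
\newcommand{\ulM}{\underline{\mathbf{M}}}
\newcommand{\ulMCor}{\underline{\mathbf{M}}\mathbf{Cor}}
\newcommand{\ulMDM}{\underline{\mathbf{M}}\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
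\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{situ}[lemma]{Situation}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the tame Gysin triangle]{A short proof of the tame Gysin triangle\\ for motives with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matsumoto's tame Gysin triangle for motives with modulus (Theorem~\ref{main}). It needs neither the smooth blow-up formula of Kelly--Saito nor Matsumoto's weighted blow-up formula. Both are replaced by an elementary observation on $\PP^1$-bundles over the cube (Proposition~\ref{key}). The resulting Gysin map is the original one, and the weighted blow-up formula is recovered as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

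Voevodsky's Gysin triangle \cite[Prop.~3.5.4]{V00} describes how the motive of a smooth variety changes when a smooth subvariety is removed. In the category $\ulMDM$ of Kahn--Miyazaki--Saito--Yamazaki \cite{KMSY3}, one can add a divisor to the modulus instead of removing it. Matsumoto \cite{Mat} showed that there is still a Gysin triangle if the divisor is added with multiplicity one. The purpose of this paper is to give a short proof of his theorem. As in \cite{Mat}, the base field $k$ is perfect.

\begin{situ}\label{situ}
We are given a smooth $k$-scheme $\ol M$ and two effective Cartier divisors $M^\infty$ and $\ol Z$ on it. We assume that $\ol Z$ is smooth, that no component of $\ol Z$ lies in $|M^\infty|$, and that $|M^\infty+\ol Z|$ has strict normal crossings. The multiplicities of $M^\infty$ are arbitrary. We put $Z^\infty=M^\infty|_{\ol Z}$, $\fM=(\ol M,M^\infty)$ and $\fZ=(\ol Z,Z^\infty)$.
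\end{situ}

\begin{thm}[Tame Gysin triangle, {\cite[Thm.~1.2]{Mat}}]\label{main}
In Situation~\ref{situ}, the category $\ulMDM$ contains a distinguished triangle
\[
\ulM(\ol M,M^\infty+\ol Z)\to\ulM(\ol M,M^\infty)\to\ulM(\ol Z,Z^\infty)(1)[2]\to\ulM(\ol M,M^\infty+\ol Z)[1]
\]
whose first arrow is induced by the identity of $\ol M$.
\end{thm}

We deform $\ol M$ to the normal bundle of $\ol Z$, using the cube $\bcube=(\PP^1,\infty)$ as parameter space. Up to localization and excision, the deformation space is the line bundle $\sO(-1)$ over $\ol Z\times\PP^1$. So we have to show that its Thom space agrees with that of a fibre. Complete the line bundle to a $\PP^1$-bundle $P$, with zero section $\Sigma$, and let $F$ be the modulus pulled back from $\fZ\otimes\bcube$. The Thom space is the cone of
\[
\ulM(P,F+\Sigma)\to\ulM(P,F).
\]
Our observation is that the two terms can be treated separately, and that each is constant along the cube for a simple reason. The pair $(P,F+\Sigma)$ is a $\bcube$-bundle, so it has the motive of its base. The pair $(P,F)$ is isomorphic as a modulus pair to the trivial $\PP^1$-bundle, because $P$ is proper over the base and trivial away from the modulus.

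Besides the two defining relations of $\ulMDM$, we quote only the projective bundle formula. As in \cite{Mat}, it serves to rewrite a Thom space as a Tate twist. Everything else is proved below.

\subsection{Relationship to Matsumoto's proof}
Matsumoto constructs the Gysin map from two blow-up formulas. One is the smooth blow-up formula of Kelly--Saito \cite{KS}. The other is a weighted formula, which he deduces from a study of toric surfaces \cite[\S4]{Mat}. He then checks that the Gysin map is compatible with \'etale morphisms and products, and proves that it is invertible \cite[\S\S5--6]{Mat}. Each of the three results needs its own reduction to a local model and its own computation there. Koizumi--Miyazaki--Saito follow this method in their homotopy theory of $\mathbb{Q}$-modulus pairs \cite[Thms.~5.5, 5.6]{KMS}.

Here there is no blow-up formula, and there is a single reduction to a local model. It is applied to an inclusion of schemes, so no compatibility of Gysin maps has to be checked. The auxiliary lemmas are standard. We indicate their sources and include their short proofs.

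\subsection{Relationship to homotopy purity and logarithmic motives}
The plan of comparing a deformation space with two of its fibres is that of Morel--Voevodsky \cite[\S3, Thm.~2.23]{MV}. Binda--Park--{\O}stv{\ae}r carried it out over the cube for logarithmic motives \cite[Thm.~7.5.4]{BPO}, and our deformation space is theirs. Their local step compares this space with a product by means of a blow-up, and appeals to invariance under admissible blow-ups \cite[Thm.~7.2.10]{BPO}; see also the proof of \cite[Prop.~5.6]{Park}. The closest statement to Proposition~\ref{key} that we know is Park's result that a logarithmic Thom space is unchanged when the bundle is twisted by the boundary \cite[Prop.~3.5]{Park}. It is proved with charts and dividing covers.

These local arguments do not apply to modulus pairs as they stand. If one blows up $F\cap\Sigma$, with $F$ the fibre at infinity, then the exceptional divisor occurs twice in the pullback of $F+\Sigma$. It occurs only once in the sum of the pullback of $F$ and the strict transform of $\Sigma$. The two divisors define the same log structure but different modulus pairs. Our argument never compares them, because it trivializes $P$ only when $\Sigma$ is absent from the modulus.

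\section{Definitions and preparation}

Schemes are separated and of finite type over $k$. \emph{We denote a divisor and its pullbacks by the same symbol.}

A modulus pair $\fX=(\ol X,X^\infty)$ consists of a scheme and an effective Cartier divisor whose complement $X^\circ$, the interior, is smooth. A morphism $\fX\to\fY$ in the additive category $\ulMCor$ \cite[Def.~1.3.1]{KMSY1} is a finite correspondence from $X^\circ$ to $Y^\circ$ with the following property: the closure in $\ol X\times\ol Y$ of each component is proper over $\ol X$, and $X^\infty\geq Y^\infty$ on the normalization of this closure. In particular, equality of morphisms can be tested on interiors. One sets $\fX\otimes\fY=(\ol X\times\ol Y,X^\infty+Y^\infty)$.

The category $\ulMDM$ is obtained from the derived category of Nisnevich sheaves on $\ulMCor$ by inverting the projections $\fX\otimes\bcube\to\fX$. Representable sheaves give a triangulated functor $\ulM\colon K^b(\ulMCor)\to\ulMDM$ with the following two properties (see \cite{KMSY3} or \cite[\S2]{Mat}).
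\begin{enumerate}
\item[(CI)] $\ulM$ inverts the projection $\fX\otimes\bcube\to\fX$, and hence also its section at any $c\in\bA^1(k)$.
\item[(MV)] Let $\ol U\subset\ol X$ be open, let $f\colon\ol X{}'\to\ol X$ be \'etale and an isomorphism over $\ol X\setminus\ol U$, and put $\ol U{}'=f^{-1}(\ol U)$. Give all four schemes the modulus $X^\infty$. Then $\ulM$ sends the complex $\fU'\to\fU\oplus\fX'\to\fX$ to zero.
\end{enumerate}
We use the following case of the projective bundle formula.

\begin{thm}[{\cite[Thm.~7.3.2]{KMSY3}}]\label{pbf}
Let $\fX$ be a modulus pair with $\ol X$ smooth, and let $P\to\ol X$ be the projective bundle of a vector bundle of rank two. There is a canonical isomorphism $\ulM(P,X^\infty)\simeq\ulM(\fX)\oplus\ulM(\fX)(1)[2]$ whose first component is induced by the projection.
\end{thm}

\begin{defn}
For an effective Cartier divisor $H$ on $\ol X$, consider the complex
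\[
C_H(\fX)=\bigl[(\ol X,X^\infty+H)\to(\ol X,X^\infty)\bigr]
\]
in degrees $-1$ and $0$, and put $\ulM_H(\fX)=\ulM(C_H(\fX))$.
\end{defn}

Thus $\ulM_H(\fX)=0$ if $H$ is empty, and there is a distinguished triangle
\begin{equation}\label{taut}
\ulM(\ol X,X^\infty+H)\to\ulM(\fX)\to\ulM_H(\fX)\xrightarrow{+}.
\end{equation}

\begin{lemma}[cf.\ {\cite[Prop.~1.9.2]{KMSY1}}]\label{proper}
Let $\fX$ be a modulus pair, and let $P$, $P'$ be proper $\ol X$-schemes such that $(P,X^\infty)$ and $(P',X^\infty)$ are modulus pairs. Every $X^\circ$-isomorphism between their interiors is an isomorphism $(P,X^\infty)\simeq(P',X^\infty)$ in $\ulMCor$.
\end{lemma}

\begin{proof}
The closure of the graph lies in $P\times_{\ol X}P'$. It is therefore proper over both $P$ and $P'$, and the two moduli agree on it.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lem.~12]{KS}}]\label{local}
Let $S$ be a scheme and $u$ a morphism of bounded complexes in $\ulMCor$. Assume that all total spaces are $S$-schemes, and that all nonzero differentials and components of $u$ are induced by $S$-morphisms. Write $u_U$ for the restriction of $u$ over an open set $U\subset S$. Suppose that $S$ has an open cover such that $\ulM(u_U)$ is invertible whenever $U$ lies in a member of the cover. Then $\ulM(u)$ is invertible.
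\end{lemma}

\begin{proof}
Let $K(U)$ be the mapping cone of $u_U$. Call an open set $V$ good if $\ulM(K(U))=0$ for all open $U\subset V$. For any open sets $U_1$ and $U_2$, the double complex
\[
K(U_1\cap U_2)\to K(U_1)\oplus K(U_2)\to K(U_1\cup U_2)
\]
is in each degree a sum of complexes as in (MV), so $\ulM$ kills its total complex. Taking $U_j=U\cap V_j$, we see that the union of two good sets $V_1$ and $V_2$ is good. Since $S$ is quasi-compact, it is good.
\end{proof}

\section{Excision}

This section shows that $\ulM_H(\fX)$ depends only on an \'etale neighbourhood of $H$, and provides the neighbourhoods that we need.

\begin{lemma}[cf.\ {\cite[Thm.~3.2]{Mat}}]\label{excision}
Let $f\colon\ol X{}'\to\ol X$ be \'etale and an isomorphism over $H$, and put $\fX'=(\ol X{}',X^\infty)$. Then $\ulM_H(\fX')\to\ulM_H(\fX)$ is an isomorphism.
\end{lemma}

\begin{proof}
Take $\ol U=\ol X\setminus H$ and consider the morphisms of two-term complexes
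\[
[\fU'\to\fU]\xrightarrow{\ a\ }\bigl[(\ol X{}',X^\infty+H)\to(\ol X,X^\infty+H)\bigr]\xrightarrow{\ b\ }[\fX'\to\fX].
\]
By (MV) for the moduli $X^\infty+H$ and $X^\infty$, the functor $\ulM$ inverts $a$ and $ba$. Hence it inverts $b$. Up to signs, the cone of $b$ is also the cone of $C_H(\fX')\to C_H(\fX)$.
\end{proof}

\begin{lemma}[{\cite[\S3, Lem.~2.28]{MV}, \cite[Lem.~8]{KS}}]\label{chart}
In Situation~\ref{situ}, each closed point of $\ol Z$ has an open neighbourhood $V\subset\ol M$ with the following property. For every open $U\subset V$, with $Z_U=\ol Z\cap U$, there are \'etale morphisms
\[
U\xleftarrow{\ p\ }U'\xrightarrow{\ q\ }Z_U\times\bA^1
\]
which are isomorphisms over $Z_U$ and $Z_U\times\{0\}$ respectively, and which satisfy $p^*Z_U=q^*(Z_U\times\{0\})$ and $p^*M^\infty=q^*(Z^\infty\times\bA^1)$.
\end{lemma}

\begin{proof}
Choose regular parameters $x_1,\dots,x_n,x$ at the point such that $\ol Z=\dv(x)$ and $M^\infty=\sum d_i\dv(x_i)$ on a neighbourhood $V$. Since $k$ is perfect, they define an \'etale morphism $V\to\bA^n\times\bA^1$ after shrinking $V$. Then $Z_U\to\bA^n$ is \'etale, and so are both projections of
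\[
T=U\times_{\bA^n\times\bA^1}(Z_U\times\bA^1).
\]
On $T$ both moduli become $\sum d_i\dv(x_i)$, while $Z_U$ and $Z_U\times\{0\}$ both become $\dv(x)=Z_U\times_{\bA^n}Z_U$. The diagonal $\Delta$ is open in this divisor. Take $U'=T\setminus(\dv(x)\setminus\Delta)$.
\end{proof}

\section{Thom spaces over the cube}

In this section $\fX$ is a modulus pair with $\ol X$ smooth.

\begin{defn}
The Thom space of a line bundle $\Lambda\to\ol X$ with zero section $\Sigma$ is
\[
\Th(\Lambda/\fX)=\ulM_\Sigma(\Lambda,X^\infty).
\]
\end{defn}

Write $P(\Lambda)=\PP(\Lambda\oplus\sO)$ for the projective completion. It contains $\Lambda$ as an open neighbourhood of $\Sigma$, so Lemma~\ref{excision} gives
\begin{equation}\label{complete}
\Th(\Lambda/\fX)\xrightarrow{\ \sim\ }\ulM_\Sigma(P(\Lambda),X^\infty).
\end{equation}

\begin{lemma}[cf.\ {\cite[Lem.~6]{KS}}]\label{cubebundle}
The projection $\ulM(P(\Lambda),X^\infty+\Sigma)\to\ulM(\fX)$ is an isomorphism.
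\end{lemma}

\begin{proof}
By Lemma~\ref{local} with $S=\ol X$, we may assume that $\Lambda$ is trivial. Then $(P(\Lambda),X^\infty+\Sigma)=\fX\otimes(\PP^1,0)\simeq\fX\otimes\bcube$, and (CI) applies.
\end{proof}

\begin{cor}\label{thom}
There is a canonical isomorphism $\Th(\Lambda/\fX)\simeq\ulM(\fX)(1)[2]$.
\end{cor}

\begin{proof}
By \eqref{taut}, \eqref{complete} and Theorem~\ref{pbf}, the Thom space is the cone of a morphism
\[
\ulM(P(\Lambda),X^\infty+\Sigma)\to\ulM(\fX)\oplus\ulM(\fX)(1)[2].
\]
Its first component is invertible by Lemma~\ref{cubebundle}. So the second summand maps isomorphically to the cone.
\end{proof}

The next proposition takes the place of the two blow-up formulas.

\begin{prop}\label{key}
Let $\Lambda$ be a line bundle on $\ol X\times\PP^1$ which is trivial on $\ol X\times\bA^1$. Let $c\in\bA^1(k)$, and let $\Lambda_c$ be the restriction of $\Lambda$ to $\ol X\times\{c\}$. Then the inclusion $\Lambda_c\subset\Lambda$ induces an isomorphism
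\[
\Th(\Lambda_c/\fX)\xrightarrow{\ \sim\ }\Th(\Lambda/\fX\otimes\bcube).
\]
\end{prop}

\begin{proof}
Let $F$ be the modulus of $\fX\otimes\bcube$. By \eqref{complete} and \eqref{taut}, it suffices to show that $\ulM$ inverts both vertical arrows in
\[
\xymatrix{
(P(\Lambda_c),X^\infty+\Sigma)\ar[r]\ar[d]_{a}&(P(\Lambda_c),X^\infty)\ar[d]^{b}\\
(P(\Lambda),F+\Sigma)\ar[r]&(P(\Lambda),F).
}
\]

Lemma~\ref{cubebundle}, applied over $\fX$ and over $\fX\otimes\bcube$, identifies $\ulM(a)$ with the section $\ulM(\fX)\to\ulM(\fX\otimes\bcube)$ at $c$. This is invertible by (CI).

For $b$, put $\fY=\fX\otimes(\PP^1,\emptyset)$ and choose a trivialization of $\Lambda$ over $\ol X\times\bA^1$. It identifies the source of $b$ with $\fY$. By Lemma~\ref{proper}, applied over $\fX\otimes\bcube$, it also identifies the target with $\fY\otimes\bcube$. On interiors, and hence in $\ulMCor$, the morphism $b$ becomes the section $\fY\to\fY\otimes\bcube$ at $c$. So $\ulM(b)$ is invertible by (CI).
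\end{proof}

\section{Construction of the tame Gysin map}

\subsection{Notation}
We work in Situation~\ref{situ}. Let $L\to\ol M$ be the line bundle with sheaf of sections $\sO(\ol Z)$, and let $s$ be its canonical section, so that $\dv(s)=\ol Z$. The restriction $N=L|_{\ol Z}$ is the normal bundle. Write $v$ for the tautological section of $\sO(\ol Z)$ on $L$, and $t=t_1/t_0$ for the coordinate on $\PP^1$. The deformation space is
\[
\ol D=\{t_0s=t_1v\}\subset L\times\PP^1.
\]
It is the blow-up of $L$ along the smooth subscheme $\{s=v=0\}\simeq\ol Z$. Hence it is smooth, and
\[
W=\{s=v=0\}\times\PP^1
\]
is a Cartier divisor on it. Let $\ol D_c$ and $W_c$ be the fibres over $t=c$. Put
\[
\fD=(\ol D,M^\infty+\ol D_\infty),\qquad\fD_c=(\ol D_c,M^\infty)\quad(c=0,1).
\]
For $c=0,1$, the inclusion of the fibre induces a morphism of complexes
\[
i_c\colon C_{W_c}(\fD_c)\to C_W(\fD).
\]

\subsection{Geometry of the deformation}\label{geometry}
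The equation of $\ol D$ shows the following.
\begin{enumerate}
\item[(a)] The fibre $\ol D_1=\{v=s\}$ is $\ol M$, with $W_1=\ol Z$. The fibre $\ol D_0=\{s=0\}$ is $N$, and $W_0$ is its zero section.
\item[(b)] The construction commutes with \'etale base change $\ol M{}'\to\ol M$, where $M^\infty$ and $\ol Z$ are pulled back to $\ol M{}'$.
\item[(c)] Take $\ol M=\ol Z\times\bA^1$, with modulus $Z^\infty\times\bA^1$ and divisor $\ol Z\times\{0\}$. Then $L=\ol Z\times\bA^2$ with coordinates $(s,v)$, and the equation says that $(v,s)$ lies on the line $[t_0:t_1]$. So $\ol D$ is the line bundle $\sO(-1)$ over $\ol Z\times\PP^1$, the divisor $W$ is its zero section, and the modulus of $\fD$ is pulled back from $\fZ\otimes\bcube$.
\end{enumerate}
By (a) we obtain morphisms
\begin{equation}\label{zigzag}
\ulM_{\ol Z}(\fM)\xrightarrow{\ \ulM(i_1)\ }\ulM_W(\fD)\xleftarrow{\ \ulM(i_0)\ }\Th(N/\fZ).
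\end{equation}
We show next that both are invertible. The \emph{tame Gysin map} is then $\ulM(i_0)^{-1}\circ\ulM(i_1)$.

\section{Proof of the main theorem}

\begin{thm}\label{purity}
In Situation~\ref{situ}, both morphisms in \eqref{zigzag} are isomorphisms.
\end{thm}

\begin{proof}
Let $\ol M{}'\to\ol M$ be \'etale and an isomorphism over $\ol Z$. By (b), the induced morphisms $\ol D{}'\to\ol D$ and $\ol D{}'_c\to\ol D_c$ are \'etale. They are isomorphisms over $W$ and $W_c$, since these divisors lie over $\ol Z$. By Lemma~\ref{excision}, the theorem therefore holds for $\ol M{}'$ if and only if it holds for $\ol M$.

By (c) and Proposition~\ref{key}, the theorem holds for $Z_U\times\bA^1$ whenever $U\subset\ol M$ is open. Applying the previous paragraph to $q$ and then to $p$, we find that it holds for every $U$ as in Lemma~\ref{chart}. It also holds for every open $U\subset\ol M\setminus\ol Z$, where all three terms of \eqref{zigzag} vanish. The sets $V$ of Lemma~\ref{chart} and $\ol M\setminus\ol Z$ cover $\ol M$. We conclude by Lemma~\ref{local}, with $S=\ol M$ and $u=i_c$.
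\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{purity} and Corollary~\ref{thom} give
\[
\ulM_{\ol Z}(\fM)\simeq\Th(N/\fZ)\simeq\ulM(\fZ)(1)[2].
\]
Substitute this in the triangle \eqref{taut} for $\fX=\fM$ and $H=\ol Z$.
\end{proof}

\section{Application}

We finish by recovering the remaining constructions of \cite[\S\S4--5]{Mat}. Let $\ol B$ be the blow-up of $\ol M\times\PP^1$ along $\ol Z\times\{0\}$, and let $\fB=(\ol B,B^\infty)$ carry the modulus pulled back from $\fM\otimes\bcube$. The scheme $\ol D$ is the union of $\ol M\times(\PP^1\setminus\{0\})$ and the chart $\{s=tv\}$ of this blow-up, so it is open in $\ol B$. Under this inclusion, $W$ is the strict transform of $\ol Z\times\PP^1$. The exceptional divisor is $\ol E=P(N)$, and it meets $W$ in the zero section $\Sigma$ of $N$.

\begin{remark}
Matsumoto's Gysin map \cite[\S5.2]{Mat} is given by the zigzag
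\[
\ulM_{\ol Z}(\fM)\to\ulM_W(\fB)\leftarrow\ulM_\Sigma(\ol E,Z^\infty),
\]
which comes from the inclusions of $\ol M\times\{1\}$ and $\ol E$. By Lemma~\ref{excision}, the open immersions $\ol D\subset\ol B$ and $N\subset\ol E$ identify it with \eqref{zigzag}. So the two Gysin maps agree.
\end{remark}

\begin{prop}[Weighted blow-up formula, {\cite[Thm.~4.2]{Mat}}]
The projections $\ulM(\ol E,Z^\infty+\Sigma)\to\ulM(\fZ)$ and $\ulM(\ol B,B^\infty+W)\to\ulM(\fM\otimes\bcube)$ are isomorphisms. In particular, there is a distinguished triangle
\[
\ulM(\ol E,Z^\infty+\Sigma)\to\ulM(\fZ)\oplus\ulM(\ol B,B^\infty+W)\to\ulM(\fM\otimes\bcube)\xrightarrow{+}.
\]
\end{prop}

\begin{proof}
The first projection is invertible by Lemma~\ref{cubebundle}. The centre of the blow-up is cut out by $t_0s$ and $t_1$, so $v=t_0s/t_1$ defines a proper $\ol M$-morphism $\rho\colon\ol B\to P(L)$. If $\Sigma_L$ is the zero section of $L$, then
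\[
\rho^*\Sigma_L=\dv(t_0s)-\ol E=\ol M\times\{\infty\}+W.
\]
The complement of this divisor is the other chart $\{t=us\}$ of the blow-up, where $u=1/v$, and $\rho$ maps it isomorphically onto $P(L)\setminus\Sigma_L$. Lemma~\ref{proper} gives $(\ol B,B^\infty+W)\simeq(P(L),M^\infty+\Sigma_L)$. Hence $\ulM(\ol B,B^\infty+W)\to\ulM(\fM)$ is invertible by Lemma~\ref{cubebundle}, and the claim follows from (CI).
\end{proof}

\end{document}
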